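\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\fj}{\mathfrak j}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\gmin}{g_{\min}}

\title[Curves on the intermediate Jacobian of a cubic threefold]{Curves of minimal genus on the intermediate Jacobian of a cubic threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

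\begin{document}

\begin{abstract}
The intermediate Jacobian $JY$ of a smooth cubic threefold $Y$ is a quotient of the Jacobian of some curve. We prove that, for $Y$ very general, the least genus of such a curve is $9$. It follows that $9$ is also the least geometric genus of a curve on the Fano surface of $Y$, and that a unirational parametrization of $Y$ cannot be resolved without blowing up a curve of genus at least $9$.

The infinitesimal variation of Hodge structure of $Y$ shows that a curve of smaller genus would be a double covering of a plane quartic branched at six points. Such a covering singles out a line of second type for $Y$, and with it a deformation of the cubic. We differentiate along this deformation and find that the coverings in question have at most nine moduli, one fewer than cubic threefolds.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the curves lying on the intermediate Jacobian $JY$ of a smooth cubic threefold $Y\subset\bP^4$, and with the restrictions that the variation of Hodge structure of $Y$ imposes on them.

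Clemens and Griffiths \cite{CG} proved that $JY$, with its principal polarization, is not a Jacobian or a product of Jacobians, and deduced that $Y$ is irrational. Every Abelian variety $A$ is nevertheless a quotient of a Jacobian. One can therefore measure how far $A$ is from being one by the number
\[
\gmin(A)=\min\{g(D)\mid D \text{ a smooth connected projective curve with } JD\twoheadrightarrow A\},
\]
which depends only on the isogeny class of $A$. The determination of $\gmin(JY)$ for a very general cubic threefold is Problem 30 in the list \cite{JS}. We solve this problem (see Theorems \ref{thm:lower} and \ref{thm:upper}):

\begin{thm}\label{thm:main}
Let $Y$ be a very general cubic threefold.
\begin{enumerate}
\item[a)] One has $\gmin(JY)=9$.
\item[b)] Every irreducible curve on $JY$ has geometric genus at least $9$. The value $9$ is attained by a curve on the Fano surface of lines of $Y$.
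\item[c)] Let $\widetilde{\bP}\to Y$ be a surjective morphism, where $\widetilde{\bP}$ is obtained from $\bP^3$ by successive blow-ups with smooth connected centres. Then one of the centres is a curve of genus at least $9$.
\end{enumerate}
\end{thm}

What is new here is the lower bound. The inequality $\gmin(JY)\ge 6$ says that $JY$ is not isogenous to a Jacobian. For this see Naranjo and Pirola \cite{NP}, and de Gaay Fortman and Schreieder \cite{dGFS}, who prove that no power of $JY$ is isogenous to a product of Jacobians. The upper bound comes from the classical description of $JY$ as a Prym variety. Projection from a general line of $Y$ gives a curve of genus $11$, and the genus drops when the line is residual to a double line. These residual lines are studied in \cite{LNR}; we give a short direct proof of the one fact about them that we need.

First order Hodge theory excludes the genera $6$ and $7$, and in genus $8$ it leaves a single kind of curve. The main step of the paper is the exclusion of this last case (see Theorem \ref{thm:eight}):

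\begin{thm}\label{thm:prym}
The intermediate Jacobian of a very general cubic threefold is not isogenous to the Prym variety of a double covering of a curve of genus $3$ branched at six points.
\end{thm}

The conormal space to this Prym locus is a net of quadrics in $\bP^4$ whose base locus contains a line. Nets with a line in their base locus do occur in the Jacobian ideal of $Y$. They correspond to the lines of second type, and Collino, Naranjo and Pirola \cite[\S 3]{CNP} showed that these lines parametrize the infinitesimal deformations of $Y$ of rank two. To go beyond the first order we write the deformation as the determinant of a $3\times3$ matrix of linear forms. We then follow, both on the cubic and on the curve, the three holomorphic forms whose periods are stationary. On the curve we use the technique of deformations supported on a divisor, which belongs to the theory of adjoint forms of \cite{CP} and \cite{PZ}.

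The genus of curves on general members of a family of Abelian varieties has been studied for a long time. For Jacobians we refer to Bardelli and Pirola \cite{BP} and to Marcucci \cite{M}, and for general Abelian varieties to Bardelli, Ciliberto and Verra \cite{BCV} and to Pirola \cite{P}. By \cite{P}, a curve on a very general Abelian variety of dimension $g\ge4$ has genus greater than $g(g-1)/2$. Thus $\gmin=11$ for a very general principally polarized Abelian fivefold. Theorem \ref{thm:main} says that this value drops by exactly two on the locus of cubic threefolds.

We proceed in the following order. In \S 3 we compare the variation of Hodge structure of a family of curves with the Jacobian ring of the cubic, and we prove a lemma on deformations supported on a divisor. In \S 4 we use the absence of linear syzygies among the polar quadrics to reduce the lower bound to the case of double coverings. These are excluded in \S 5. In \S 6 we construct the curves of genus $9$ and finish the proof of Theorem \ref{thm:main}.

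\section{Notation}

\begin{itemize}
\item The ground field is $\bC$. ``Very general'' means outside a countable union of proper closed algebraic subsets.
\item $V$ is a vector space of dimension $5$ and $\bP^4$ is the space of lines in $V$. A point of $\bP^4$ and a vector spanning it are often denoted by the same letter. We put $S=\bigoplus S^i=\Sym V^*$.
\item $F\in S^3$ is the equation of a smooth cubic threefold $Y$. For $v\in V$, the \emph{polar quadric} of $v$ is $Q_v=\partial_vF$.
\item $F(v,w,y)=\partial_v\partial_w\partial_yF$ is the symmetric trilinear form of $F$. It is the value on $w$ of the differential of $Q_v$ at $y$.
\item $\fj=\bigoplus\fj^i\subset S$ is the ideal generated by the polar quadrics, and $R=S/\fj=\bigoplus R^i$ is the Jacobian ring.
\item $\cF$ is the Fano surface of lines of $Y$. The Abel--Jacobi map embeds it in $JY$ (see \cite{CG} and \cite{B3}).
\item $D$ is a smooth connected projective curve of genus $\gamma$, with canonical bundle $K$. We identify $H^1(D,T_D)$ with the dual of $H^0(D,2K)$.
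\end{itemize}

\section{Variations of Hodge structure for curves mapping to $JY$}

We first collect what we need from Griffiths' theory of hypersurfaces, see \cite{G}, \cite{CaG} and \cite[Chapter 6]{V}. The space $R^3$ has dimension $10$ and is the space of first order deformations of $Y$. The space $R^5$ has dimension $1$, and the product $R^2\otimes R^3\to R^5$ is a perfect pairing. Let $\Omega$ be a generator of $H^0(\bP^4,K_{\bP^4}(5))$. Then
\[
x\longmapsto \omega_x=\Res\frac{x\,\Omega}{F^2}
\]
is an isomorphism from $V^*=R^1$ to $H^{2,1}(Y)$. Let $\nabla_G$ denote the Gauss--Manin derivative along the pencil $F+tG$ at $t=0$. For a suitable isomorphism $R^5\cong\bC$, the intersection form satisfies
\begin{equation}\label{eq:ivhs}
\langle\nabla_G\,\omega_x,\omega_{x'}\rangle=[xx'G]\in R^5 .
\end{equation}
We shall also use the formula for lowering the order of the pole. For $a_i\in S^2$ and $v_i\in V$ one has, in $H^3(Y,\bC)$,
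\begin{equation}\label{eq:pole}
\Res\frac{(\sum_i a_i\,\partial_{v_i}F)\,\Omega}{F^3}
=\frac12\,\Res\frac{(\sum_i\partial_{v_i}a_i)\,\Omega}{F^2}.
\end{equation}

The monodromy group of the universal family of smooth cubic threefolds is Zariski dense in the symplectic group of $H^3(Y,\bQ)$, see \cite{B2}. The same then holds for its subgroups of finite index. In particular $JY$ is simple for very general $Y$.

The smoothness of $Y$ will be used mostly in the following form.

\begin{lem}\label{lem:regular}
The quadrics of $\fj^2$ have no common zero. Any $k$ linearly independent quadrics of $\fj^2$ cut out a subscheme of codimension $k$ in $\bP^4$, and satisfy no non-trivial relation with linear coefficients.
\end{lem}

\begin{proof}
The first statement is the smoothness of $Y$. It implies that every basis of the five dimensional space $\fj^2$ is a regular sequence, and so is every part of a basis. The relations among the elements of a regular sequence of quadrics are generated by the Koszul relations, whose coefficients have degree two.
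\end{proof}

\subsection{Dominating families}

\begin{defn}
A \emph{dominating family of genus $\gamma$} consists of:
\begin{enumerate}
\item[a)] a smooth connected variety $U$ and a family of smooth cubics $Y_u=\{F_u=0\}$, $u\in U$, whose Kodaira--Spencer map $T_uU\to R^3$ is an isomorphism at every point;
\item[b)] a smooth projective family $\cD\to U$ of connected curves $D_u$ of genus $\gamma$;
\item[c)] a surjective homomorphism of Abelian schemes over $U$, with fibres $JD_u\to JY_u$.
\end{enumerate}
\end{defn}

The triples formed by a smooth cubic, a curve of genus $\gamma$ and a surjection $JD\to JY$ are parametrized by countably many varieties. If one of these dominates the space of cubics, a suitable ten dimensional subvariety of it carries a dominating family. So, if there is no dominating family of genus $\gamma$, then the very general $JY$ is not a quotient of a Jacobian of dimension $\gamma$. We are always free to replace $U$ by a connected variety which is \'etale over it.

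Fix a dominating family. By c) we have an orthogonal decomposition of rational variations of Hodge structure
\[
H^1(D_u,\bQ)=H_u\oplus H'_u,\qquad H_u\cong H^3(Y_u,\bQ)(1).
\]
The map $U\times GL(V)\to S^3$ is \'etale, so the monodromy of $H$ is Zariski dense in the symplectic group. The intersection forms of $D_u$ and of $Y_u$ are therefore proportional on $H_u$. We fix $u$, drop it from the notation, and write
\[
H^0(D,K)=W\oplus W',\qquad W=H^{1,0}=V^*,\qquad W'=H'^{\,1,0}.
\]
Here $\dim W'=\gamma-5$. Let $\kappa:T_uU\to H^1(D,T_D)$ be the Kodaira--Spencer map of $\cD$. We denote by $W\cdot W'\subset H^0(D,2K)$ the span of the products, and we put
\[
I=\ker\bigl(S^2=\Sym^2W\to H^0(D,2K)\bigr),\qquad
\cK=\ker\bigl(W\otimes W'\to H^0(D,2K)\bigr).
\]

\begin{lem}\label{lem:rho}
Up to a non-zero constant, the transpose of $\kappa$ is a map
\[
\rho:H^0(D,2K)\lra (R^3)^*=R^2
\]
which vanishes on $W\cdot W'$ and sends $xx'$ to its class in $R^2$, for all $x,x'\in W$. In particular:
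\begin{enumerate}
\item[a)] $\kappa$ is injective, and $\dim\ker\rho=3\gamma-13$;
\item[b)] a quadric whose image in $H^0(D,2K)$ lies in $W\cdot W'$ belongs to $\fj^2$; thus $I\subset\fj^2$.
\end{enumerate}
\end{lem}

\begin{proof}
For holomorphic forms $\alpha,\beta$ on $D$, the number $\langle\nabla_\xi\alpha,\beta\rangle$ equals $\kappa(\xi)(\alpha\beta)$ up to a universal constant. It is zero for $\alpha\in W$ and $\beta\in W'$, because $H$ and $H'$ are flat and orthogonal. For $\alpha,\beta\in W$ it is computed by \eqref{eq:ivhs}. Hence $\rho$ is surjective, and a) and b) follow.
\end{proof}

By a), the curves $D_u$ fill a subset of dimension $10$ of the moduli space of curves of genus $\gamma$.

\subsection{Deformations supported on a divisor}

Let $Z$ be an effective divisor on $D$. A class in $H^1(D,T_D)$ is \emph{supported on $Z$} if it annihilates $H^0(D,2K-Z)$, or equivalently if it maps to zero in $H^1(D,T_D(Z))$. The next lemma is a form of the elementary implication in the adjoint theorem of \cite{CP}.

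Let $\cD\to\Delta$ be a smooth family of projective curves $D_t$ over a disc, with $D_0=D$. Let $\alpha$ be a relative holomorphic $1$-form and let $\partial$ be a lifting of $d/dt$ along an open set of $D$. In local coordinates $(\zeta,t)$ write $\alpha=a\,d\zeta$ and $\partial=\partial_t+\tau(\zeta)\partial_\zeta$. The Lie derivative of $\alpha$ is the $1$-form on that open set given by
\begin{equation}\label{eq:lie}
\Lie_\partial\alpha=\bigl(\partial_ta+\partial_\zeta(\tau a)\bigr)\big|_{t=0}\,d\zeta .
\end{equation}

\begin{lem}\label{lem:support}
Assume that the Kodaira--Spencer class at $t=0$ is supported on $Z$.
\begin{enumerate}
\item[a)] There is a holomorphic lifting $\partial$ of $d/dt$ along $D\setminus Z$ with the following property. If $\alpha|_D$ vanishes on $Z$, and the periods of $\alpha|_{D_t}$ have zero derivative at $t=0$, then $\Lie_\partial\alpha=0$.
\item[b)] Suppose that the assumption holds at every $t$, for the fibres $Z_t$ of a relative divisor $\mathcal Z$ of degree less than $2\gamma-2$. Then the liftings of a) can be chosen to form a holomorphic vector field on $\cD\setminus\mathcal Z$.
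\end{enumerate}
\end{lem}

\begin{proof}
The extension $0\to T_D\to T_{\cD}|_D\to\cO_D\to0$ splits after push-out along $T_D\to T_D(Z)$. A splitting is a lifting $\partial$ whose local coefficients $\tau$ have poles bounded by $Z$. If $\alpha|_D$ vanishes on $Z$, then $\tau a$ is holomorphic. By \eqref{eq:lie}, $\Lie_\partial\alpha$ is then holomorphic on all of $D$. Its integral over a loop in $D\setminus Z$ is the derivative of the corresponding period of $\alpha$. A holomorphic form with zero periods vanishes, and a) follows.

In b) one has $H^0(D_t,T_{D_t}(Z_t))=0$. The pushed-out extension therefore has a one dimensional space of sections on each fibre. By Grauert's theorem the unique splitting depends holomorphically on $t$.
\end{proof}

\section{Curves of genus at most eight}

There is no dominating family of genus $\gamma\le5$. This is clear for $\gamma<5$. For $\gamma=5$ it follows from \cite[Theorem 1.2]{dGFS}: no power of the intermediate Jacobian of a very general cubic threefold is isogenous to a product of Jacobians. In this section we fix a dominating family of genus $6$, $7$ or $8$.

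\subsection{Pencils of forms}

\begin{lem}\label{lem:scroll}
Let $g$ be a non-constant rational function on $D$, and let $A\subset W$ be a subspace with $gA\subset W$. Then $\dim A\le2$.
\end{lem}

\begin{proof}
Suppose that $\dim A=3$, and consider the linear map
\[
\mu:\Lambda^2A\lra I,\qquad \mu(a\wedge a')=a\cdot(ga')-a'\cdot(ga)\in\Sym^2W .
\]
Every element of $\Lambda^2A$ is decomposable. If $a,a'$ are independent and $\mu(a\wedge a')=0$, then by unique factorization in $S$ the linear form $ga$ is a constant multiple of $a$. This is impossible, so $\mu$ is injective. For a basis $a_1,a_2,a_3$ of $A$ we obtain three independent quadrics in $I\subset\fj^2$ with
\[
a_1\,\mu(a_2\wedge a_3)+a_2\,\mu(a_3\wedge a_1)+a_3\,\mu(a_1\wedge a_2)=0 .
\]
This contradicts Lemma \ref{lem:regular}.
\end{proof}

For a two dimensional subspace $P\subset W'$, let $Z_P$ be its base divisor and put $\cK_P=\cK\cap(W\otimes P)$.

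\begin{cor}\label{cor:pencil}
One has $\dim\cK_P\le2$ and $h^0(Z_P)\ge\dim\cK_P+1$.
\end{cor}

\begin{proof}
Let $\beta_1,\beta_2$ be a basis of $P$ and put $g=-\beta_1/\beta_2$. The elements of $\cK_P$ are the tensors $a\otimes\beta_1+ga\otimes\beta_2$ with $a,ga\in W$. So the first inequality is Lemma \ref{lem:scroll}. By the base point free pencil trick, the kernel of $H^0(K)\otimes P\to H^0(2K)$ is isomorphic to $H^0(Z_P)$. It contains $\cK_P\oplus\Lambda^2P$.
\end{proof}

\begin{prop}\label{prop:67}
There is no dominating family of genus $6$ or $7$.
\end{prop}

\begin{proof}
We claim that $W\cdot W'=\ker\rho$ and that $W'$ has a base point. For $\gamma=6$ the space $W'$ is spanned by one form, which has zeros, and both $W\cdot W'$ and $\ker\rho$ have dimension $5$. For $\gamma=7$ we have
\[
10-\dim\cK=\dim W\cdot W'\le\dim\ker\rho=8 .
\]
Corollary \ref{cor:pencil} with $P=W'$ gives $\dim\cK=2$, hence equality. It also gives $h^0(Z_P)\ge3$, hence $Z_P\ne0$.

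Let $d$ be a base point of $W'$. All the sections in $\ker\rho$ vanish at $d$, and among them are the images of the quadrics of $\fj^2$. Since $|K|$ has no base points, $d$ is not a base point of $W$, so it has an image in $\bP^4$. This image is a common zero of $\fj^2$, against Lemma \ref{lem:regular}.
\end{proof}

\subsection{The case of genus eight}

Now let $\gamma=8$, so that $\dim W'=3$. Let $Z$ be the base divisor of $W'$, let $m=\deg Z<14$, and let $k=\dim\cK$. Since $\dim\ker\rho=11$, we have $k\ge4$.

\begin{lem}\label{lem:k}
One has $m>0$ and $2k\le m+8$.
\end{lem}

\begin{proof}
Let $s_Z$ be an equation of $Z$. Write a basis of $W'$ as $s_Z\beta_1,s_Z\beta_2,s_Z\beta_3$, where the $\beta_i$ generate the line bundle $K-Z$. Let $E$ be the kernel of
\[
(\beta_1,\beta_2,\beta_3):\cO_D(K)^{\oplus3}\lra\cO_D(2K-Z).
\]
It has rank two and determinant $K+Z$. The elements of $\cK$ are the sections $a=(a_1,a_2,a_3)$ of $E$ with all $a_i\in W$. For $a,a'\in\cK$, the cross product $a\times a'$ is a triple of quadrics. Its image in $H^0(2K)^{\oplus3}$ is
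\[
(a\wedge a')\,(\beta_1,\beta_2,\beta_3),\qquad\text{where } a\wedge a'\in H^0(K+Z).
\]
Let $\cG$ be the set of planes $\langle a,a'\rangle\subset\cK$ with $a\wedge a'\in s_ZW$. It is a linear section of the Grassmannian, so
\begin{equation}\label{eq:dimG}
\dim\cG\ge2k-4-\bigl(h^0(K+Z)-5\bigr)
\end{equation}
whenever the right hand side is non-negative.

We claim that each plane $\langle a,a'\rangle\in\cG$ equals $\cK_P$ for some $P$. The three quadrics $a\times a'$ have images in $W\cdot W'$, so they belong to $\fj^2$ by Lemma \ref{lem:rho}. They satisfy the linear relation $a\cdot(a\times a')=0$, so they are linearly dependent by Lemma \ref{lem:regular}. As the $\beta_i$ are independent, this forces $a\wedge a'=0$. Thus $a'=ga$ for a non-constant rational function $g$. By Lemma \ref{lem:scroll} the $a_i$ span a space of dimension at most two. This means that $a\in W\otimes P$ for some two dimensional $P\subset W'$. The components of $a'=ga$ satisfy the same linear relations as those of $a$, so $a'\in W\otimes P$ too. The claim now follows from Corollary \ref{cor:pencil}.

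The subspaces $P$ are parametrized by a projective plane, so $\dim\cG\le2$. If $m>0$, then $h^0(K+Z)=m+7$, and \eqref{eq:dimG} gives $2k\le m+8$.

Suppose that $m=0$. Then \eqref{eq:dimG} gives $\dim\cG\ge1$, so $h^0(Z_P)\ge3$ for infinitely many $P$. The divisors $Z_P$ are the fibres of the morphism $\varphi:D\to\bP^2$ defined by $W'$. Hence $\varphi$ has degree greater than two onto its image. The product of this degree with the degree of the image is $14$, and the image is not a line. So $\varphi$ has degree $7$ onto a conic. Let $\vartheta$ be the pull-back of the line bundle of degree one on the conic. Then $K=2\vartheta$ and
\[
E=\varphi^*\bigl(\Omega^1_{\bP^2}(1)\bigr)\otimes K\cong\vartheta\oplus\vartheta .
\]
The space $H^0(E)$ contains $\cK\oplus\Lambda^2W'$, of dimension at least $7$, so $h^0(\vartheta)\ge4$. The system $|\vartheta|$ is base point free of prime degree. It therefore maps $D$ birationally onto a non-degenerate curve of degree $7$ in some $\bP^r$ with $r\ge3$. Castelnuovo's bound gives $\gamma\le6$, a contradiction.
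\end{proof}

The next proof is close to the lemma of Arbarello and Cornalba on the torsion of the normal sheaf, see \cite{AC}.

\begin{prop}\label{prop:double}
After an \'etale base change, a dominating family of genus $8$ is a family of double coverings $\pi:D_u\to C_u$ of curves of genus $3$, and $H_u$ is the anti-invariant part of $H^1(D_u,\bQ)$.
\end{prop}

\begin{proof}
The annihilator of $W\cdot W'$ in $H^1(D,T_D)$ has dimension $21-(15-k)=6+k$. It contains $\kappa(T_uU)$, of dimension $10$. It also contains the space of classes supported on $Z$, which has dimension $m$ because $m<14$. By Lemma \ref{lem:k} we have $6+k<10+m$. Hence
\[
T_Z=\{\xi\in T_uU\mid \kappa(\xi)\text{ is supported on }Z\}
\]
is non-zero for every $u$.

Let $B_u$ be the three dimensional quotient of $JD_u$ which corresponds to $H'_u$. Let $j_u:D_u\to B_u$ be the induced map, defined up to translation. We shrink $U$ so that the divisors $Z$ form a relative divisor, the spaces $T_Z$ form a subbundle of $TU$, and the degree $n$ of $j_u$ onto its image is constant.

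Let $\Delta\subset U$ be a small integral disc of a nowhere zero local section of this subbundle. A class supported on $Z$ annihilates $W'\cdot H^0(K)$. So $W'$ is flat along $\Delta$: it has a basis of relative forms with constant periods, and $B_t=B$ is constant. By Lemma \ref{lem:support} these forms are preserved by a holomorphic vector field which lifts $d/dt$ outside the base divisors. Let $\phi_t$ be its flow, defined on a small open disc of $D_0$. The maps $j_t\circ\phi_t$ and $j_0$ have the same differential, so $j_t(D_t)$ is a translate of $j_0(D_0)$ for small $t$. If $n=1$, these curves $D_t$ are all isomorphic, which contradicts the injectivity of $\kappa$. Hence $n\ge2$.

Take $u$ very general, so that $JY_u$ is simple, and let $C$ be the normalization of $j_u(D_u)$. Since $C$ generates $B_u$ we have $g(C)\ge3$, and Hurwitz's formula gives $g(C)\le4$. The Hodge substructure $H^1(C,\bQ)$ of $H^1(D,\bQ)$ projects to zero in $H$, which is irreducible of dimension $10$. Therefore $H^1(C,\bQ)=H'$ and $g(C)=3$. By Hurwitz's formula again, either $n=2$, or $n=3$ and there are at most two branch points. The coverings of the second kind depend on at most $6+2<10$ parameters. So $n=2$. The relative automorphism scheme of $\cD\to U$ is finite and unramified, so the covering involution extends to the family after an \'etale base change.
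\end{proof}

\section{Double coverings of curves of genus three}

The aim of this section is to prove:

\begin{thm}\label{thm:eight}
There is no dominating family of genus $8$.
\end{thm}

We argue by contradiction and take a family as in Proposition \ref{prop:double}. The covering $\pi:D\to C$ is given by a line bundle $\eta$ of degree $3$ on $C$ and a branch divisor in $|2\eta|\cong\bP^3$. Put $L=K_C+\eta$. Then $K=\pi^*L$ and $W=H^0(C,L)$, and the invariant part of $H^0(D,2K)$ is $H^0(C,2L)$. The bundle $L$ has degree $7$, so it embeds $C$ in $\bP^4$, and $I$ is the space of quadrics containing $C$. We shall prove that the pairs $(C,L)$ which occur depend on at most six parameters.

\subsection{The residual line}

Since $h^0(2L)=12$, we have $\dim I\ge3$. Since $I\subset\fj^2$, Lemma \ref{lem:regular} shows that $\dim I=3$ and that $I$ defines a complete intersection curve of degree $8$. This curve contains $C$, which has degree $7$. It is therefore generically reduced, hence reduced, and it is the union of $C$ and a line $\ell$.

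Let $\Lambda\subset V$ be the two dimensional subspace which corresponds to $\ell$, and let $x=(x_0,x_1,x_2)^t$ be a column of equations of $\ell$. Let $\Pi\subset V$ be the three dimensional subspace for which
\[
I=\{Q_v\mid v\in\Pi\}.
\]
Choose a basis $v_0,v_1,v_2$ of $\Pi$. The quadrics $Q_i=Q_{v_i}$ contain $\ell$, so we can write
\[
Q_i=\sum_jM_{ij}\,x_j
\]
for a $3\times3$ matrix $M$ of linear forms. We set
\[
G=\det M\in S^3 .
\]
By the formula for the linkage of two complete intersections (see \cite[\S 2.3]{BH}), the ideal of $C$ is
\begin{equation}\label{eq:ideal}
\bigl((Q_0,Q_1,Q_2):(x_0,x_1,x_2)\bigr)=(Q_0,Q_1,Q_2,G).
\end{equation}
So the scheme $N=C\cap\ell$ is the divisor of $G$ on $\ell$, and has length three. We regard it also as a divisor on $C$.

\begin{lem}\label{lem:line}
The following hold.
\begin{enumerate}
\item[a)] The matrix $M(p)$ has rank $2$ for $p\in N$, and rank $3$ at the other points of $\ell$. So a quadric of $I$ can be singular at $p\in\ell$ only if $p\in N$. For $p\in N$ there is a non-zero $v(p)\in\Pi$, unique up to a scalar, such that $Q_{v(p)}$ is singular at $p$.
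\item[b)] The projection from $\ell$ maps $C$ onto a plane quartic.
\item[c)] Let $e,e'$ be a basis of $\Lambda$. For a non-zero $a\in\bC^3$, the quadric $P_a=\det\bigl(M(e)x,\,M(e')x,\,a\bigr)$ does not contain $C$.
\end{enumerate}
\end{lem}

\begin{proof}
At a point $p\in\ell$ we have $dQ_i=\sum_jM_{ij}(p)\,dx_j$. If $p\in N$, the differentials of $Q_0,Q_1,Q_2,G$ at $p$ span a space of dimension three, by \eqref{eq:ideal} and the smoothness of $C$. Hence $M(p)$ has rank at least two, and a) follows.

The projection is given by three sections of $L-N$, which has degree $4$, so it is the canonical map of $C$. Suppose that $C$ has a $g^1_2$, with sections $s_0,s_1$. Then $A=s_0H^0(L-g^1_2)$ has dimension three and $(s_1/s_0)A\subset W$. This contradicts Lemma \ref{lem:scroll}, and b) follows.

In c) we may assume that $M(e)$ is invertible. If $P_a$ contains $C$, then it vanishes identically, by b). The two linear maps $\bC^3\to\bC^3/\bC a$ induced by $M(e)$ and $M(e')$ then take linearly dependent values on every vector. The first has rank two, so the second is a constant multiple of it. Thus $M(e'-ce)$ has rank at most one for some $c\in\bC$, against a).
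\end{proof}

\subsection{The deformation attached to the line}

Let $M^*$ be the adjugate matrix of $M$. Cramer's rule gives
\begin{equation}\label{eq:cramer}
x_jG=\sum_iM^*_{ji}\,Q_i .
\end{equation}
So the class of $G$ in $R^3$ annihilates the equations of $\ell$. This is the property which defines the deformation associated with a line of second type in \cite[\S 3]{CNP}. We consider the pencil $F_t=F+tG$ and the column $h=(h_0,h_1,h_2)^t$ of linear forms
\[
h_j=\sum_i\partial_{v_i}M^*_{ji}.
\]

\begin{lem}\label{lem:flat}
The classes $\Res\bigl((x_j+th_j)\,\Omega/F_t^2\bigr)$ have zero Gauss--Manin derivative at $t=0$.
\end{lem}

\begin{proof}
The derivative is $\Res(h_j\Omega/F^2)-2\Res(x_jG\,\Omega/F^3)$. It vanishes by \eqref{eq:cramer} and \eqref{eq:pole}.
\end{proof}

\begin{lem}\label{lem:nu}
For a general point $y\in C$ there is a vector $\nu\in\Pi$ such that
\[
\partial_vG(y)=F(v,\nu,y)\quad\text{for all }v\in V,
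\qquad\text{and}\qquad
h(y)-x(\nu)\in\bC\,x(y).
\]
\end{lem}

\begin{proof}
We have $M(y)x(y)=0$ and $x(y)\ne0$. By Lemma \ref{lem:line} a) and semicontinuity, $M(y)$ has rank two. Hence $M^*_{ji}(y)=x_j(y)\lambda_i$ for some scalars $\lambda_i$. Put $\nu=\sum\lambda_iv_i$. We differentiate \eqref{eq:cramer} at $y$, where $G$ and the $Q_i$ vanish, and find $dG=\sum\lambda_i\,dQ_i=dQ_\nu$ at $y$. This is the first assertion.

Next apply $\partial_{v_i}$ to the identity $\sum_jM_{lj}M^*_{ji}=\delta_{li}G$ and sum over $i$. This gives
\[
\sum_{i,j}(\partial_{v_i}M_{lj})\,M^*_{ji}+\sum_jM_{lj}h_j=\partial_{v_l}G .
\]
The value at $y$ of the first sum is
\[
\sum_j(\partial_\nu M_{lj})\,x_j(y)=\partial_\nu Q_l(y)-\sum_jM_{lj}(y)\,x_j(\nu).
\]
By the first assertion, $\partial_\nu Q_l(y)=F(v_l,\nu,y)=\partial_{v_l}G(y)$. Therefore $h(y)-x(\nu)$ lies in the kernel of $M(y)$, which is spanned by $x(y)$.
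\end{proof}

We now bring in the curves. The map $U\times GL(V)\to S^3$ is \'etale, so the pencil $F_t$ lifts to it for small $t$. We get a family of double coverings $D_t\to C_t$, and a flat identification of the third cohomology of $\{F_t=0\}$ with the anti-invariant part of $H^1(D_t)$. Each linear form on $V$ thus defines a holomorphic form on $D_t$, and these forms embed $C_t$ in the fixed space $\bP^4$. What we said about $C$ applies to each $C_t$. So the quadrics containing $C_t$ are the $\partial_vF_t$, with $v$ in a three dimensional subspace $\Pi_t\subset V$ which depends holomorphically on $t$.

Let $v(t)\in\Pi_t$ and $y(t)\in V\setminus\{0\}$ be holomorphic, with $y(t)$ on the cone over $C_t$. Write $v,y$ for their values and $\dot v,\dot y$ for their derivatives at $t=0$. Differentiating $(\partial_{v(t)}F_t)(y(t))=0$, we obtain
\begin{equation}\label{eq:diff}
F(v,\dot y,y)+\partial_vG(y)+Q_{\dot v}(y)=0 .
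\end{equation}

\begin{prop}\label{prop:stationary}
The subspace $\Pi_t$ is stationary at $t=0$: one has $\dot v\in\Pi$ for every holomorphic $v(t)\in\Pi_t$.
\end{prop}

\begin{proof}
We first check that the Kodaira--Spencer class of $D_t$ at $t=0$ is supported on $\pi^*N$. This class is invariant under the involution, so it annihilates the anti-invariant quadratic differentials. The invariant part of $H^0(D,2K-\pi^*N)$ is $H^0(C,2L-N)$, of dimension $9$. The quadrics containing $\ell$ form a space of dimension $12$ which contains $I$, so they restrict onto $H^0(C,2L-N)$. By \eqref{eq:cramer} the product of such a quadric with $G$ is zero in $R^5$. Our claim follows from Lemma \ref{lem:rho}.

Let $\alpha_j$ be the relative form on the family $D_t$ defined by $x_j+th_j$. It vanishes on $\pi^*N$ for $t=0$, and its periods are stationary by Lemma \ref{lem:flat}. So $\Lie_\partial\alpha_j=0$ for the lifting $\partial$ of Lemma \ref{lem:support} a), and $\partial$ annihilates the ratios of the $\alpha_j$. Take a local section of the family $D_t$ which passes through a general point of $D$ and is tangent to $\partial$ there. Let $y(t)\in V$ be a lifting of its image in $\bP^4$. Then the point $(x+th)(y(t))$ of $\bP^2$ is stationary at $t=0$, that is,
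\[
x(\dot y)+h(y)\in\bC\,x(y).
\]
With $\nu$ as in Lemma \ref{lem:nu} we get $x(\dot y+\nu)\in\bC\,x(y)$. Hence
\[
\dot y+\nu=cy+w\qquad\text{for some }c\in\bC,\ w\in\Lambda .
\]
Extend the $v_i$ to a holomorphic basis $v_i(t)$ of $\Pi_t$. We use \eqref{eq:diff}, Lemma \ref{lem:nu} and the equality $F(v_i,y,y)=2Q_i(y)=0$ to obtain
\[
-Q_{\dot v_i}(y)=F(v_i,\dot y+\nu,y)=F(v_i,w,y)=\sum_jM_{ij}(w)\,x_j(y).
\]
So the column $(Q_{\dot v_i}(y))_i$ is a linear combination of $M(e)x(y)$ and $M(e')x(y)$.

Complete the $v_i$ to a basis of $V$ by two vectors $f,f'$. Write $\dot v_i\equiv a_if+a'_if'$ modulo $\Pi$. On $C$ we have $Q_{\dot v_i}=a_iQ_f+a_i'Q_{f'}$, so what we have just proved gives
\[
P_a\,Q_f+P_{a'}\,Q_{f'}=0\quad\text{on }C .
\]
The sections $Q_f,Q_{f'}$ of $2L$ have no common zero, by Lemma \ref{lem:regular}. Therefore $P_a=c'Q_{f'}$ and $P_{a'}=-c'Q_f$ on $C$, for a constant $c'$. Both $P_a$ and $P_{a'}$ vanish at the points of $N$, so $c'=0$. Lemma \ref{lem:line} c) now gives $a=a'=0$.
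\end{proof}

This has a consequence in which only $F$, $\ell$ and $\Pi$ appear.

\begin{cor}\label{cor:tangent}
For each $p\in N$, the point $v(p)$ lies on the tangent line to $C$ at $p$. Moreover:
\begin{enumerate}
\item[a)] $F(v(p))=0$;
\item[b)] $v(p)\in\ell$ if and only if $p$ is a multiple point of $N$.
\end{enumerate}
\end{cor}

\begin{proof}
Put $v=v(p)$, so that $F(v,w,p)=0$ for all $w\in V$. Apply \eqref{eq:diff} with $v(0)=v$ and $y(0)=p$. The first term vanishes, and so does the third, by Proposition \ref{prop:stationary}. Hence $\partial_vG(p)=0$. We also have $\partial_vQ_i(p)=F(v,v_i,p)=0$. By \eqref{eq:ideal}, $v$ lies on the tangent line to $C$ at $p$.

A quadric which contains $C$ and is singular at $p$ contains this tangent line. Thus $3F(v)=Q_v(v)=0$, which is a). The points $v$ and $p$ of $\bP^4$ are distinct, since otherwise $Y$ would be singular at $p$. So they span the tangent line. This line is $\ell$ exactly when $p$ is a multiple point of $N$, which proves b).
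\end{proof}

\subsection{Counting parameters}

\begin{prop}\label{prop:count}
The pairs $(C,L)$ which occur in the family depend on at most six parameters.
\end{prop}

\begin{proof}
The pair $(\Lambda,\Pi)$ is determined up to $GL(V)$ by the dimension of $\Lambda\cap\Pi$. Fix such a pair, and let $\Gamma\subset GL(V)$ be its stabilizer. Consider the vector space
\[
\mathcal E=\{F\in S^3\mid \partial_vF\text{ vanishes on }\ell\text{ for all }v\in\Pi\}\big/\Sym^3(\Pi^\perp).
\]
The net $I$, and hence the curve $C$, depend only on the class of $F$ in $\mathcal E$. The same is true of $N$, of the points $v(p)$, and of the conditions of Corollary \ref{cor:tangent}.

The classes which come from our family form a constructible $\Gamma$-invariant subset $\mathcal E_0\subset\mathcal E$. The stabilizer of a point of $\mathcal E_0$ is finite: it preserves the non-degenerate curve $C$ of genus $3$, and the only scalars in it are the cube roots of unity. The isomorphism class of $(C,L)$ is constant on $\Gamma$-orbits. It is therefore enough to prove that
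\[
\dim\mathcal E_0\le\dim\Gamma+6 .
\]
We use coordinates $x_0,x_1,x_2,z_1,z_2$, with $\Lambda=\{x=0\}$. Let $e_1,e_2\in\Lambda$ be the basis dual to $z_1,z_2$. There are three cases.

\smallskip
\noindent\emph{First case: $\Lambda\cap\Pi=0$.} We take $\Pi=\{z_1=z_2=0\}$, so that $\dim\Gamma=13$. An element of $\mathcal E$ has a unique representative
\[
z_1q_1(x)+z_2q_2(x)+c(x),
\]
where $q_1,q_2$ are quadratic and $c$ is cubic. Thus $\dim\mathcal E=22$. No point $v(p)$ lies on $\ell$, so $N$ consists of three distinct points by Corollary \ref{cor:tangent} b). The $v(p)$ are the vertices of the singular conics in the pencil spanned by $q_1$ and $q_2$, so they do not depend on $c$. They are distinct, because no quadric of $I$ is singular along $\ell$. By Corollary \ref{cor:tangent} a), the cubic $c$ vanishes at these three points. Hence $\dim\mathcal E_0\le19=\dim\Gamma+6$.

\smallskip
\noindent\emph{Second case: $\dim\Lambda\cap\Pi=1$.} We take $\Pi=\{x_0=z_2=0\}$. The pairs formed by a line and a plane meeting in a point depend on $11$ parameters, so $\dim\Gamma=14$. Here
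\[
F=az_2^3+x_0\,g(z_1,z_2)+z_1q_1(x)+z_2q_2(x)+c(x),
\]
with $a\in\bC$ and $g$ quadratic, and $\dim\mathcal E=26-4=22$. As a basis of $\Pi$ we take $e_1$ and the two vectors dual to $x_1,x_2$. On $\ell$, the first row of $M$ is $(\partial g/\partial z_1,0,0)$. So $N$ has equation
\[
\frac{\partial g}{\partial z_1}\cdot\delta=0,\qquad\text{where }
\delta=\det\left(\frac{\partial^2(z_1q_1+z_2q_2)}{\partial x_i\,\partial x_j}\right)_{1\le i,j\le2}.
\]
Let $p$ be the zero of the linear form $\partial g/\partial z_1$. Then $v(p)=e_1$ lies on $\ell$, so $\delta(p)=0$ by Corollary \ref{cor:tangent} b). For given $g$, this equation defines an irreducible hypersurface in the space of pairs $(q_1,q_2)$. The pairs for which $p$ is a double zero of $\delta$ form a proper closed subset of it, hence a set of codimension two.

For the other pairs, $\delta$ has a second zero $p'$, which is a simple point of $N$. The point $v(p')$ depends only on $g,q_1,q_2$, and it is not on $\ell$. So $v(p')=be_1+v'$, where $v'\ne0$ has coordinates $x_0=z_1=z_2=0$. Corollary \ref{cor:tangent} a) reads
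\[
b\,q_1(v')+c(v')=0,
\]
which is a non-trivial condition on $c$. In both situations we have two independent conditions, so $\dim\mathcal E_0\le20=\dim\Gamma+6$.

\smallskip
\noindent\emph{Third case: $\Lambda\subset\Pi$.} We take $\Pi=\{x_0=x_1=0\}$. Then
\[
F=x_0\,g_0(z_1,z_2)+x_1\,g_1(z_1,z_2)+(\text{terms of degree at least two in }x).
\]
The binary quadrics $g_0,g_1$ have no common zero, since $Y$ is smooth. After a linear change of $z_1,z_2$ they span $\langle z_1^2,z_2^2\rangle$, and then $F(e_1,e_2,w)=0$ for all $w\in V$. So $e_1$ and $e_2$ are points of $N$, with $v(e_1)=e_2$ and $v(e_2)=e_1$. By Corollary \ref{cor:tangent} b) both are multiple points. As $N$ has length three, this case does not occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eight}]
The curve $D$ is determined by $(C,L)$ and by the branch divisor, which moves in $|2L-2K_C|\cong\bP^3$. By Proposition \ref{prop:count} the curves $D_u$ depend on at most $6+3=9$ parameters. By Lemma \ref{lem:rho} a) they depend on $10$.
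\end{proof}

Together with Proposition \ref{prop:67} and the case $\gamma\le5$, this excludes all dominating families of genus at most $8$. We have proved:

\begin{thm}\label{thm:lower}
For a very general cubic threefold $Y$ one has $\gmin(JY)\ge9$.
\end{thm}

Theorem \ref{thm:prym} follows, since a double covering of a curve of genus $3$ branched at six points has genus $8$.

\section{Curves of genus nine}

We look for a line on $Y$ which is residual to a double line in two different planes. Consider the map
\[
\Psi:(S^1)^6\times S^2\lra S^3,\qquad
\Psi(a,b,c,d,e,h,q)=ab^2+cd^2+ach+eq .
\]

\begin{lem}\label{lem:normal}
The map $\Psi$ is dominant.
\end{lem}

\begin{proof}
We compute the differential at a point where $a,b,c,d,e$ are coordinates, $h=0$ and $q=a^2+c^2$. Its image is the part of degree three of the ideal
\[
(b^2,\ ab,\ d^2,\ cd,\ ac,\ e,\ q).
\]
The only cubic monomials not divisible by one of the first six generators are $a^3$, $a^2d$, $c^3$ and $bc^2$. Modulo those generators they are equal to $aq$, $dq$, $cq$ and $bq$. So the differential is surjective.
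\end{proof}

\begin{thm}\label{thm:upper}
The Fano surface of a general cubic threefold contains an irreducible curve of geometric genus at most $9$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:normal} we may assume that $F=ab^2+cd^2+ach+eq$, where $a,b,c,d,e$ are coordinates. The line $r=\{a=c=e=0\}$ lies on $Y$. Projection from $r$ makes the blow-up of $Y$ along $r$ a conic bundle over $\bP^2$ with smooth total space. By \cite[Proposition 1.2]{B1}, its discriminant quintic $\Theta$ has at worst nodes, and the nodes are exactly the points over which the conic is a double line. The planes $\{c=e=0\}$ and $\{a=e=0\}$ contain $r$, and their residual conics are $b^2=0$ and $d^2=0$. So $\Theta$ has at least two nodes.

Let $\Theta_0$ be an irreducible component of $\Theta$, of degree $k$ and with $\delta$ nodes. The two lines of the singular conics define a double covering of the normalization of $\Theta_0$. It is unramified outside the $2\delta+k(5-k)$ points which lie over the nodes of $\Theta$. Let $D$ be a connected component of its smooth projective model. If the covering splits, then $g(D)\le6$. Otherwise Hurwitz's formula gives
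\[
2g(D)-2\le2\bigl(k(k-3)-2\delta\bigr)+2\delta+k(5-k)=k(k-1)-2\delta .
\]
Either $k\le4$, or $k=5$ and $\delta\ge2$. In both cases $g(D)\le9$.

The curve $D$ maps to $\cF$. A line other than $r$ lies in at most one plane through $r$, and at most one plane is tangent to $Y$ along $r$. So this map is not constant, and its image is the required curve.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For very general $Y$ the Abelian variety $JY$ is simple. Hence the Jacobian of the normalization of any irreducible curve on $JY$ surjects onto $JY$. Parts a) and b) now follow from Theorems \ref{thm:lower} and \ref{thm:upper}.

In c), the Hodge structure $H^3(Y,\bQ)$ injects into $H^3(\widetilde{\bP},\bQ)=\bigoplus_iH^1(C_i,\bQ)(-1)$, where the $C_i$ are the one dimensional centres. Being irreducible, it injects into one summand. So $JY$ is a quotient of some $JC_i$, and $g(C_i)\ge9$ by a).
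\end{proof}

\end{document}
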